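\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}}
\newcommand{\PZ}{\mathbb{P}}
\newcommand{\GZ}{\mathbb{G}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sQ}{{\mathcal Q}}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\id}{id}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Linear Spans of Subvarieties of Grassmannians]{The Minimal Codimension of a Subvariety of a Grassmannian in its Linear Span}
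\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the linear span $\langle X\rangle$ of a subvariety $X$ of a complex Grassmannian $\GZ=\Gr(r+s,r)$ in its Pl\"ucker embedding. Throughout $r,s\ge 2$ and $g=rs=\dim\GZ$.

We assume that $X$ lies on no Schubert hyperplane. This means that any $r$ linearly independent sections of the universal quotient bundle remain independent at the general point of $X$. A dimension count then gives
\begin{equation}\label{classical}
   \dim\langle X\rangle\ge g .
\end{equation}
For the Gauss image of an irregular surface this is the inequality $p_g\ge 2q-3$ of Castelnuovo and de Franchis, extended to higher dimension by Catanese \cite{Cat}. For vector bundles on curves it is the lemma of Paranjape and Ramanan \cite[Lemma 3.9]{PR}. Equality holds for Mukai's models of $K3$ surfaces of genus $g$ \cite{Muk}.

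The bound \eqref{classical} takes no account of the dimension of $X$. This leads to

\begin{prob}\label{problem}
Find the minimum $c(r,s)$ of $\dim\langle X\rangle-\dim X$ over all subvarieties $X\subset\GZ$ that lie on no Schubert hyperplane.
\end{prob}

After cutting with hyperplanes, one has to bound the dimension of the linear sections $\GZ\cap\PZ^g$, where $\PZ^g$ lies on no Schubert hyperplane. For large $g$ their expected dimension is negative, but the $K3$ surfaces show that dimension $2$ always occurs. Bayer, Kuznetsov and Macr\`i \cite[\S 3]{BKM} observed that the dimension is at most $3$. So $c(r,s)$ is either $g-3$ or $g-2$, and the question is whether such a section can contain a threefold.

For $g=4$ and $g=6$ it can: one gets the quadric threefold and the quintic del Pezzo threefold. Du and Ling \cite[proof of Prop.~4.1]{DL} recently excluded threefolds for $(r,s)=(2,4)$ and $(2,5)$, as a step in their classification of surfaces with $p_g=2q-3$.

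Here we exclude threefolds in all remaining cases (theorem \ref{sections}). This solves problem \ref{problem} for every Grassmannian (theorems \ref{main} and \ref{answer}):
\[
   c(r,s)=\begin{cases} rs-3 & \text{if $rs=4$ or $rs=6$,}\\
                        rs-2 & \text{if $rs\ge 8$.}\end{cases}
\]
For $g\ge 8$ we can therefore complement \eqref{classical} by
\[
   \dim\langle X\rangle\ge g+\dim X-2 .
\]
Besides the $K3$ surfaces, Mukai's Fano varieties of genus $8$, $9$, $10$ and $12$ attain this bound. We do not classify all cases of equality. We do show that a smooth one has dimension at most $8$, and that dimension $8$ is reached only by $\Gr(6,2)$ (corollary \ref{eight}).

\begin{figure}[h]
\[
\begin{array}{c|cccccccc}
r=5 &       &       &         & \bullet & \bullet & \bullet & \bullet & \cdots\\
r=4 &       &       & \bullet & \bullet & \bullet & \bullet & \bullet & \cdots\\
r=3 &       &\bullet& \bullet & \bullet & \bullet & \bullet & \bullet & \cdots\\
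r=2 & \circ & \circ & \square & \square & \bullet & \bullet & \bullet & \cdots\\ \hline
s   & 2 & 3 & 4 & 5 & 6 & 7 & 8 &
\end{array}
\qquad
\begin{array}{cl}
\circ   & \text{exist}\\
\square & \text{excluded in \cite{DL}}\\
\bullet & \text{excluded here}
\end{array}
\]
\caption{Threefolds in $\GZ\cap\PZ^g$ for $r\le s$.}
\end{figure}

The argument runs like this. A $\PZ^g$ that lies on no Schubert hyperplane defines a finite covering $\pi$ of the dual projective space by the dual Grassmannian $\GZ^*$. To a threefold $Y\subset\GZ\cap\PZ^g$ we attach two incidence varieties:
\begin{itemize}
\item[(1)] The conormal variety $P$ of $Y$. Its class is given by the Chern classes of $Y$.
\item[(2)] The variety $I$ of pairs consisting of a point of $Y$ and a Schubert divisor that is singular at this point. Its class is given by Schubert calculus.
\end{itemize}
The covering $\pi$ maps $I$ onto $P$. Comparing the two classes, we find that $Y$ is a Fano threefold polarized by $-\frac{g}{12}K_Y$. We also find that the degree of its dual variety is an explicit multiple of the degree of the image of $I$ in $\GZ^*$.

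The decisive point is that $\pi$ ramifies along this image. As a result the dual variety has degree less than $12g$, while the polarization forces this degree to grow like $g^3$. Six values of $g$ survive, and they are eliminated by size or by divisibility.

Lemma \ref{tangent} is the observation of \cite{BKM} mentioned above. For $r=2$ it is also in \cite[Lemma 2.1]{DL}, and the formula for $K_Y$ in that case is \cite[Prop.~3.1]{DL}. Playing Chern class identities against integrality is a method known from the work of Fujita and Roberts on Severi varieties \cite{FR}. The computation of the degree of the dual variety, and its bound by the ramification of $\pi$, appear to be new.

\section{Schubert Hyperplanes}

Let $U$ be a complex vector space of dimension $r+s$. By $\PZ(V)$ we denote the projective space whose linear forms are the elements of $V$. Let
\[
   \GZ=\Gr(U,r)\subset\PZ(\Lambda^rU)
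\]
be the Grassmannian of $r$-dimensional quotients of $U$, with universal quotient $U\otimes\sO\to\sE$. Let $\GZ^*$ be the Grassmannian of $r$-dimensional subspaces $A\subset U$, with universal sequence
\[
   0\to\sA\to U\otimes\sO\to\sQ\to 0
\]
and Pl\"ucker class $h=c_1(\sQ)$.

\begin{defn}
For $A\in\GZ^*$ let $\ell_A$ be a generator of $\Lambda^rA\subset\Lambda^rU$. The hyperplane $\{\ell_A=0\}$ is called a Schubert hyperplane. A closed subset of $\PZ(\Lambda^rU)$ is called Schubert free if it lies on no Schubert hyperplane.
\end{defn}

On $\GZ$ the linear form $\ell_A$ is the determinant of $A\otimes\sO\to\sE$. A set is Schubert free if and only if its linear span is.

Linear subspaces $\PZ(W)\subset\PZ(\Lambda^rU)$ correspond to quotients $\Lambda^rU\to W$. We keep the notation $\ell_A$ for the image of $\ell_A$ in $W$. The following lemma is the classical proof of \eqref{classical}.

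\begin{lem}\label{finite}
Let $\PZ(W)$ be Schubert free. Then
\[
   \pi\colon\GZ^*\to\PZ(W^*),\qquad A\mapsto[\ell_A]
\]
is a finite morphism. If $Z\subset\GZ^*$ is closed and non empty, the forms $\ell_A$ with $A\in Z$ span a subspace of $W$ of dimension at least $\dim Z+1$. In particular $\dim\PZ(W)\ge g$.
\end{lem}

\begin{proof}
By assumption $\pi$ is defined everywhere. It pulls back the hyperplane class to the ample class $h$, so it is finite. Hence $\dim\pi(Z)=\dim Z$.
\end{proof}

We can always pass to the borderline case:

\begin{lem}\label{cut}
Every Schubert free linear space contains a Schubert free $\PZ^g$.
\end{lem}

\begin{proof}
If $\dim\PZ(W)>g$, choose a nonzero $\ell\in W$ with $[\ell]\notin\pi(\GZ^*)$. No $\ell_A$ maps to zero in $W/\langle\ell\rangle$, so the hyperplane $\{\ell=0\}$ of $\PZ(W)$ is again Schubert free. Now repeat.
\end{proof}

\section{Tangent Spaces}

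A Schubert divisor is singular where the defining matrix has corank at least two. We fix the point and vary the divisor:

\begin{defn}
For $x\in\GZ$ we put
\[
   \Omega_x=\{A\in\GZ^* \mid \rank(A\to\sE_x)\le r-2\}.
\]
\end{defn}

This is a Schubert variety of class $\sigma_{2,2}$. It is irreducible of dimension $g-4$.

Let $X\subset\GZ\cap\PZ(W)$ be a subvariety and $x\in X$. We write $W(-2x)$ for the space of forms in $W$ whose restriction to $X$ vanishes to order at least two at $x$. If a square matrix of functions has corank at least two at $x$, its determinant lies in $\mathfrak m_x^2$. Therefore
\begin{equation}\label{double}
   \ell_A\in W(-2x)\qquad\text{for all } A\in\Omega_x .
\end{equation}

\begin{lem}[Bayer, Kuznetsov, Macr\`i]\label{tangent}
Let $\PZ^g=\PZ(W)$ be Schubert free and $Y\subset\GZ\cap\PZ^g$ an irreducible subvariety. Then $\dim Y\le 3$. If $\dim Y=3$, then $Y$ is smooth, and for every $x\in Y$ the set $\pi(\Omega_x)$ consists of all hyperplanes tangent to $Y$ at $x$.
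\end{lem}

\begin{proof}
By \eqref{double} and lemma \ref{finite} we have
\[
   g-\dim T_xY=\dim W(-2x)\ge\dim\Omega_x+1=g-3
\]
for every $x\in Y$. So all Zariski tangent spaces of $Y$ have dimension at most $3$. If $\dim Y=3$, it follows that $Y$ is smooth. The tangent hyperplanes at $x$ then form a $\PZ^{g-4}$, which contains the closed subset $\pi(\Omega_x)$ of dimension $g-4$.
\end{proof}

\section{Chern Classes of $Y$}\label{chernsection}

From here up to theorem \ref{sections} we fix a Schubert free $\PZ^g=\PZ(W)$ and suppose that
\[
   Y\subset\GZ\cap\PZ^g
\]
is an irreducible threefold. It is smooth by lemma \ref{tangent}. Let $L=\sO_Y(1)$ and let $\sJ$ be the bundle of first order jets of $L$, so that
\begin{equation}\label{jets}
   0\to\Omega^1_Y\otimes L\to\sJ\to L\to 0 .
\end{equation}
The natural map $W\otimes\sO_Y\to\sJ$ is surjective, and its kernel at $x$ is $W(-2x)$.

\begin{defn}
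We consider the incidence varieties
\begin{align*}
   P&=\{(x,[\ell])\mid \ell\in W(-2x)\}\subset Y\times\PZ(W^*),\\
   I&=\{(x,A)\mid A\in\Omega_x\}\subset Y\times\GZ^*
\end{align*}
and the integer
\[
   \delta=\int_Y\bigl(c_1(\sE)c_2(\sE)-c_3(\sE)\bigr).
\]
\end{defn}

Both $P$ and $I$ are Zariski locally trivial bundles over $Y$, with fibers $\PZ^{g-4}$ and $\Omega_x$. So both are irreducible of dimension $g-1$. By lemma \ref{tangent} the finite map $\id\times\pi$ sends $I$ onto $P$.

Let $\sigma_\lambda$ denote the Schubert classes of $\GZ^*$, with $\sigma_i=c_i(\sQ)$. We work in rational cohomology.

\begin{lem}\label{classofI}
The K\"unneth components of $[I]$ of codimension $0$, $1$ and $3$ on $Y$ are
\[
   \sigma_{2,2},\qquad c_1(L)\,\sigma_{2,1}\qquad\text{and}\qquad
   \bigl(c_1(\sE)c_2(\sE)-c_3(\sE)\bigr)\,h .
\]
\end{lem}

\begin{proof}
The locus where $\sA\to\sE$ has rank at most $r-2$ is a locally trivial bundle over $Y$ whose fiber is the reduced Schubert variety $\Omega_x$. So it equals $I$ as a scheme, and it has the expected codimension $4$. The formula of Thom and Porteous \cite[Thm.~14.4]{Ful} gives
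\[
   [I]=c_2^2-c_1c_3,\qquad\text{where } c=c(\sE-\sA)=c(\sE)\,c(\sQ).
\]
With $e_i=c_i(\sE)$ we have
\[
  c_1=e_1+\sigma_1,\quad c_2=e_2+e_1\sigma_1+\sigma_2,\quad
  c_3=e_3+e_2\sigma_1+e_1\sigma_2+\sigma_3 .
\]
The three components are therefore $\sigma_2^2-\sigma_1\sigma_3$, $e_1(\sigma_1\sigma_2-\sigma_3)$ and $(e_1e_2-e_3)\sigma_1$. Now use Giambelli's formula and $e_1=c_1(L)$.
\end{proof}

To state the result of the comparison of $I$ and $P$ we put
\[
   \gamma(r,s)=\frac{12(g-1)(g-2)(g-3)}{g\,(r^2-1)(s^2-1)} .
\]

\begin{prop}\label{chern}
We have
\[
   -K_Y=\frac{12}{g}\,c_1(L)\ \text{ in } H^2(Y,\QZ)
   \qquad\text{and}\qquad
   c_3(\sJ)=\gamma(r,s)\,\delta .
\]
\end{prop}

\begin{proof}
Let $H$ be the hyperplane class of $\PZ(W^*)$. The variety $P$ is the zero scheme of a regular section of $\sJ\boxtimes\sO(1)$, so
\begin{equation}\label{classofP}
   [P]=\sum_i c_i(\sJ)\,H^{4-i}.
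\end{equation}
Let $m$ be the degree of $I\to P$, so that $(\id\times\pi)_*[I]=m[P]$. We multiply by $H^{g-4+i}$ and push forward to $Y$. Since $\pi^*H=h$, this gives
\[
   p_*\bigl([I]\cdot h^{g-4+i}\bigr)=m\,c_i(\sJ),
\]
where $p\colon Y\times\GZ^*\to Y$ is the projection. Write $d_\lambda=\int_{\GZ^*}\sigma_\lambda h^{g-|\lambda|}$ for the degree of a Schubert variety and $d_0=\deg\GZ^*$. By lemma \ref{classofI} the cases $i=0,1,3$ read
\[
   d_{2,2}=m,\qquad d_{2,1}\,c_1(L)=m\,c_1(\sJ),\qquad d_0\,\delta=m\,c_3(\sJ).
\]
In the last section we will check that
\[
   \frac{d_{2,1}}{d_{2,2}}=4-\frac{12}{g}
   \qquad\text{and}\qquad
   \frac{d_0}{d_{2,2}}=\gamma(r,s).
\]
As $c_1(\sJ)=K_Y+4c_1(L)$ by \eqref{jets}, both claims follow.
\end{proof}

\section{The Ramification of $\pi$}

So far we have only projected $I$ to $Y$. The other projection
\[
   q\colon I\to\GZ^*
\]
will give a bound for $\delta$. Since $\dim\PZ(W^*)=g$, the map $\pi$ is a finite covering of smooth varieties. Its ramification divisor $R$ has class
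\begin{equation}\label{ramclass}
   K_{\GZ^*}-\pi^*K_{\PZ(W^*)}=(g+1-r-s)\,h=(r-1)(s-1)\,h .
\end{equation}

\begin{lem}\label{ramified}
$q(I)$ is contained in the support of $R$.
\end{lem}

\begin{proof}
Let $(x,A)\in I$. The tangent space at $\ell_A$ to the affine cone over $\GZ^*$ is $\Lambda^{r-1}A\wedge U$. The map $A\to\sE_x$ has rank at most $r-2$, so every form in this space vanishes at the point $x\in\PZ(W)$. Hence $\Lambda^{r-1}A\wedge U\to W$ is not surjective, and neither is the differential of $\pi$ at $A$.
\end{proof}

\begin{prop}\label{delta}
$0\le\delta\le(r-1)(s-1)$.
\end{prop}

\begin{proof}
By lemma \ref{classofI} we have $q_*[I]=\delta h$. In particular $\delta\ge0$. Suppose $\delta>0$. Then $B=q(I)$ is a prime divisor. We claim that $I\to B$ is birational.

The image of $P$ in $\PZ(W^*)$ is the dual variety $Y^\vee$. It equals $\pi(B)$, since $I$ maps onto $P$. So $Y^\vee$ is a hypersurface. By the biduality theorem \cite[Ch.~1, \S 1]{GKZ}, a hyperplane corresponding to a smooth point of this hypersurface is tangent to $Y$ at exactly one point. For general $A\in B$ the point $\pi(A)$ is a smooth point of $Y^\vee$. By \eqref{double} there is then only one $x$ with $(x,A)\in I$, as claimed.

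It follows that $[B]=\delta h$. By lemma \ref{ramified} the divisor $R-B$ is effective, and \eqref{ramclass} gives the bound.
\end{proof}

\begin{cor}\label{upper}
\[
   c_3(\sJ)\le\frac{12(g-1)(g-2)(g-3)}{g\,(r+1)(s+1)}<12g .
\]
\end{cor}

\begin{proof}
Combine propositions \ref{chern} and \ref{delta}, and use $(r+1)(s+1)>g$.
\end{proof}

\section{Linear Sections of $\GZ$}

By proposition \ref{chern} the divisor $-K_Y$ is ample. We need the following standard facts, in which $e(Y)$ is the topological Euler characteristic.

\begin{thm}[Fano threefolds]\label{fano}
Let $Y$ be a smooth complex Fano threefold and $v=(-K_Y)^3$.
\begin{itemize}
\item[(a)] $\Pic Y=H^2(Y,\ZZ)$ is torsion free, $-K_Y\cdot c_2(Y)=24$, and $v$ is a positive even number.
\item[(b)] If $-K_Y$ is divisible by $i$ in $\Pic Y$, then $i\le4$. For $i=4$ we have $Y\cong\PZ^3$, and for $i=3$ the threefold $Y$ is a quadric.
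\item[(c)] $e(Y)$ is even and at most $22$.
\end{itemize}
\end{thm}

\begin{proof}
For (a) see \cite[\S 2.1]{IP}. Part (b) is the theorem of Kobayashi and Ochiai \cite{KO}. For (c) note that $e(Y)=2+2b_2-b_3$ with $b_3$ even, and that $b_2\le10$ by the classification of Mori and Mukai \cite{MM}.
\end{proof}

This gives a second formula for $c_3(\sJ)$:

\begin{lem}\label{intrinsic}
\[
   c_3(\sJ)=4g-e(Y)+\frac{v\,g^2(g-9)}{432}.
\]
\end{lem}

\begin{proof}
By \eqref{jets} the bundle $\sJ$ has the Chern classes of $(\Omega^1_Y\oplus\sO_Y)\otimes L$. So
\[
   c_3(\sJ)=-e(Y)+2\,c_2(Y)\cdot L+3\,K_Y\cdot L^2+4L^3 .
\]
Since $c_1(L)=-\frac g{12}K_Y$, we have $c_2(Y)\cdot L=2g$, $K_Y\cdot L^2=-vg^2/144$ and $L^3=vg^3/1728$.
\end{proof}

\begin{rem}
For the quadric threefold we have $(g,v,e)=(4,54,4)$, and for the quintic del Pezzo threefold $(g,v,e)=(6,40,4)$. The lemma gives $c_3(\sJ)=2$ and $10$, the degrees of their dual varieties. Since $\gamma(2,2)=2$ and $\gamma(2,3)=5$, we get $\delta=1$ and $\delta=2$. So the upper bound of proposition \ref{delta} is attained in both cases.
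\end{rem}

For larger $g$ the two formulas are incompatible:

\begin{thm}\label{sections}
Let $g=rs\ge8$ and let $\PZ^g\subset\PZ(\Lambda^rU)$ be Schubert free. Then
\[
   \dim(\GZ\cap\PZ^g)\le2 .
\]
\end{thm}

\begin{proof}
Otherwise, by lemma \ref{tangent}, there is a threefold $Y$ as in section \ref{chernsection}. By proposition \ref{chern} and theorem \ref{fano}(a) we have $g\,(-K_Y)=12L$ in the free abelian group $\Pic Y$. So $-K_Y$ is divisible by $12/\gcd(g,12)$. Theorem \ref{fano} leaves four possibilities:
\[
\begin{array}{c|c|c|c|c}
\gcd(g,12) & 3 & 4 & 6 & 12\\ \hline
 & Y\cong\PZ^3,\ v=64 & Y\text{ a quadric},\ v=54 & v\ge8 & v\ge2
\end{array}
\]
Corollary \ref{upper}, lemma \ref{intrinsic} and $e(Y)\le22$ imply
\[
   v\cdot\frac{g^2(g-9)}{8g+22}<432 .
\]
The fraction increases with $g$ for $g\ge9$. The inequality fails for $(v,g)=(54,15)$, $(8,30)$ and $(2,48)$. Hence $g\in\{8,9\}$ in the first two columns, $g=18$ in the third, and $g\in\{12,24,36\}$ in the last.

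If $g=18$, then $(r+1)(s+1)\ge28$, so $c_3(\sJ)\le2720/28<98$ by corollary \ref{upper}. But $v\ge8$, so lemma \ref{intrinsic} gives $c_3(\sJ)\ge72-22+54=104$.

If $g=36$, then $(r+1)(s+1)\ge49$, so $c_3(\sJ)\le13090/49<268$. But $v\ge2$, so $c_3(\sJ)\ge144-22+162=284$.

For $g=8,9,12,24$ we use the equation $c_3(\sJ)=\gamma(r,s)\,\delta$ together with proposition \ref{delta}. Both are symmetric in $r$ and $s$, so it is enough to list the pairs with $r\le s$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccc}
(r,s) & (2,4)&(3,3)&(2,6)&(3,4)&(2,12)&(3,8)&(4,6)\\ \hline
\gamma(r,s) & 7&7&\frac{66}{7}&\frac{33}{4}&\frac{161}{13}&\frac{253}{24}&\frac{253}{25}\\
(r-1)(s-1) & 3&4&5&6&11&14&15
\end{array}
\]
For $g=8$ we have $(v,e)=(54,4)$ and $c_3(\sJ)=20$. For $g=9$ we have $(v,e)=(64,4)$ and $c_3(\sJ)=32$. Neither number is divisible by $7$.

For $g=12$ and $g=24$ lemma \ref{intrinsic} gives
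\[
   c_3(\sJ)=48-e(Y)+v\qquad\text{and}\qquad c_3(\sJ)=96-e(Y)+20v .
\]
These are positive even integers. In the last five columns of the table, $\delta$ must therefore be a positive multiple of $7$, $8$, $13$, $24$ and $25$ respectively. Each time this exceeds $(r-1)(s-1)$, which is the final contradiction.
\end{proof}

\section{Subvarieties of $\GZ$}

The lower bound in problem \ref{problem} now follows by cutting down.

\begin{thm}\label{main}
Let $X\subset\GZ$ be a closed subset that lies on no Schubert hyperplane. If $g=rs\ge8$, then
\[
   \dim\langle X\rangle\ge g+\dim X-2 .
\]
If $g=4$ or $g=6$, then $\dim\langle X\rangle\ge g+\dim X-3$.
\end{thm}

\begin{proof}
By lemma \ref{finite} we can write $\dim\langle X\rangle=g+k$ with $k\ge0$. We may assume $\dim X\ge k$, since otherwise there is nothing to prove. Lemma \ref{cut} provides a Schubert free $\PZ^g\subset\langle X\rangle$, and
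\[
   \dim X-k\le\dim(X\cap\PZ^g)\le\dim(\GZ\cap\PZ^g).
\]
The right hand side is at most $3$ by lemma \ref{tangent}. For $g\ge8$ it is at most $2$ by theorem \ref{sections}.
\end{proof}

In terms of vector bundles this is a version of the lemma of Paranjape and Ramanan for varieties of any dimension:

\begin{cor}
Let $E$ be a vector bundle of rank $r\ge2$ on an irreducible projective variety $X$, and let $U\subset H^0(X,E)$ be a subspace of dimension $r+s$, with $s\ge2$ and $rs\ge8$. Assume that
\[
   \det\colon\Lambda^rU\to H^0(X,\det E)
\]
kills no nonzero decomposable vector. Let $W$ be its image, and $d$ the dimension of the image of $X\dashrightarrow\PZ(W)$. Then
\[
   h^0(X,\det E)\ge\dim W\ge rs+d-1 .
\]
If $U$ generates $E$ and $\det E$ is big, this holds with $d=\dim X$.
\end{cor}

\begin{proof}
By assumption $U$ generates $E$ at the general point, so we get a rational map $X\dashrightarrow\GZ$. The closure of its image is Schubert free, has dimension $d$ and spans $\PZ(W)$. Apply theorem \ref{main}. If $U$ generates $E$, the map is a morphism that pulls back $\sO(1)$ to $\det E$. It is then generically finite as soon as $\det E$ is big.
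\end{proof}

\section{Varieties of Minimal Codimension}

It remains to see that theorem \ref{main} is sharp. The examples are Mukai's. It is known that they are Schubert free (compare \cite[\S 3]{BKM}), and we include the short argument.

\begin{lem}\label{stable}
Let $E$ be a slope stable bundle of rank $r$ on a smooth projective variety whose Picard group is generated by the ample line bundle $L=\det E$. Then any $r$ linearly independent sections of $E$ have nonzero determinant.
\end{lem}

\begin{proof}
Otherwise they generate a subsheaf $F\subset E$ of rank $\rho<r$. By stability $\det F=L^k$ with $k\le0$. Choose $\rho$ of the sections that are independent at the general point. The determinant of $\sO^\rho\to F^{**}$ is a nonzero section of $L^k$, so $k=0$ and this section has no zeros. Thus $\sO^\rho\to F^{**}$ is an isomorphism outside codimension two, hence everywhere. This contradicts $h^0(F)\ge r$.
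\end{proof}

\begin{thm}[Lazarsfeld, Mukai]\label{mukai}
Let $S$ be a $K3$ surface whose Picard group is generated by an ample line bundle $L$ with $L^2=2g-2$, where $g=rs$. Then $S$ carries a globally generated slope stable bundle $E$ of rank $r$ with $\det E=L$ and $h^0(E)=r+s$.
\end{thm}

\begin{proof}
See \cite{Laz}, \cite{Muk} and \cite[\S 3]{BKM}.
\end{proof}

With this we can answer problem \ref{problem}.

\begin{thm}\label{answer}
We have $c(r,s)=g-2$ for $g\ge8$, and $c(r,s)=g-3$ for $g=4$ and $g=6$.
\end{thm}

\begin{proof}
The lower bounds are theorem \ref{main}. For $g=4$ and $g=6$ they are attained by $\GZ\subset\PZ^5$ and $\GZ\subset\PZ^9$.

For $g\ge8$ take $S$ and $E$ as in theorem \ref{mukai}, and $U=H^0(E)$. The resulting morphism $S\to\GZ$ is finite because $L$ is ample. Its image is a surface, which is Schubert free by lemma \ref{stable}. It spans at most a $\PZ^g$, since $h^0(L)=g+1$.
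\end{proof}

\begin{rem}
Mukai's Fano varieties of composite genus $g\ge 8$ give equality in higher dimension. On each of them $\sO(1)$ generates the Picard group and $\sE$ restricts to a stable bundle with space of sections $U$ (see \cite{Muk}, \cite{BKM}), so lemma \ref{stable} applies.
\[
\begin{array}{c|c|l|c|c}
g & (r,s) & X & \dim X & \dim\langle X\rangle\\ \hline
8 & (2,4) & \GZ & 8 & 14\\
9 & (3,3) & \text{the Lagrangian Grassmannian} & 6 & 13\\
10& (2,5) & \text{the adjoint variety of } G_2 & 5 & 13\\
12& (3,4) & \text{a prime Fano threefold of degree } 22 & 3 & 13
\end{array}
\]
\end{rem}

The first of these is the largest smooth example. To see this we apply \eqref{double} at two points and use

\begin{thm}[Zak]\label{zak}
Let $X\subset\PZ^N$ be smooth, irreducible and non degenerate of dimension $d$, with $\Sec X\neq\PZ^N$. Then $\dim\Sec X\ge\frac32d+1$. If moreover $d=8$ and $N=14$, then $X$ is the Pl\"ucker embedded $\Gr(6,2)$.
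\end{thm}

\begin{proof}
These are the theorem on linear normality and the classification of Severi varieties \cite[Ch.~II and IV]{Zak}.
\end{proof}

\begin{cor}\label{eight}
Let $g\ge8$ and let $X\subset\GZ$ be smooth, irreducible and Schubert free, with $\dim\langle X\rangle=g+\dim X-2$. Then $\dim X\le8$, and equality holds only if $g=8$ and $X=\GZ$.
\end{cor}

\begin{proof}
Put $d=\dim X$. If $(r,s)=(3,3)$, then $\GZ\subset\PZ^{19}$ has dimension $9$. Its Picard group is generated by $\sO(1)$, so a divisor on $\GZ$ lies on at most one hyperplane. Thus $d\ge8$ would give $\dim\langle X\rangle\ge18>g+d-2$.

In all other cases $r\ge4$ or $s\ge4$, so $\sigma_{2,2}^2\neq0$. For $x,y\in X$ the intersection $\Omega_x\cap\Omega_y$ is then non empty of dimension at least $g-8$. Let $\langle X\rangle=\PZ(W)$. By \eqref{double} and lemma \ref{finite},
\[
   \dim\bigl(W(-2x)\cap W(-2y)\bigr)\ge g-7\ge1 .
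\]
Terracini's lemma shows that $\Sec X\neq\langle X\rangle$ and
\[
   \dim\Sec X\le(g+d-2)-(g-7)=d+5 .
\]
By theorem \ref{zak} we get $\frac32d+1\le d+5$, that is $d\le8$.

If $d=8$, a general linear projection maps $X$ isomorphically onto a variety in $\PZ^{14}$ whose secant variety has dimension at most $13$. This variety is $\Gr(6,2)$, which is linearly normal. So $g+6=\dim\langle X\rangle=14$. Then $\dim\GZ=g=8$ and $X=\GZ$.
\end{proof}

\section{Degrees of Schubert Varieties}

Finally we compute the two quotients used in the proof of proposition \ref{chern}.

\begin{thm}[Schubert]
For a partition $s\ge\lambda_1\ge\dots\ge\lambda_r\ge0$ put $a_i=s+i-1-\lambda_i$. Then
\[
   d_\lambda=\frac{(g-|\lambda|)!}{a_1!\cdots a_r!}\prod_{i<j}(a_j-a_i).
\]
\end{thm}

\begin{proof}
\cite[Example 14.7.11]{Ful}.
\end{proof}

\begin{cor}
\[
   \frac{d_{2,1}}{d_{2,2}}=\frac{4(g-3)}{g}
   \qquad\text{and}\qquad
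   \frac{d_0}{d_{2,2}}=\frac{12(g-1)(g-2)(g-3)}{g\,(r^2-1)(s^2-1)}.
\]
\end{cor}

\begin{proof}
For $\lambda=0$, $(2,1)$ and $(2,2)$ the pair $(a_1,a_2)$ equals $(s,s+1)$, $(s-2,s)$ and $(s-2,s-1)$ respectively. In all three cases the remaining $a_i$ are the numbers $s+j$ with $2\le j\le r-1$. Therefore
\[
   \frac{d_{2,1}}{d_{2,2}}
   =(g-3)\cdot\frac2s\cdot\prod_{j=2}^{r-1}\frac{j}{j+1}
   =(g-3)\cdot\frac2s\cdot\frac2r
\]
and
\begin{align*}
   \frac{d_0}{d_{2,2}}
   &=\frac{g(g-1)(g-2)(g-3)}{s^2(s^2-1)}\prod_{j=2}^{r-1}\frac{j(j-1)}{(j+2)(j+1)}\\
   &=\frac{g(g-1)(g-2)(g-3)}{s^2(s^2-1)}\cdot\frac{12}{r^2(r^2-1)} .
\end{align*}
Since $g=rs$, these are the stated values.
\end{proof}

\begin{thebibliography}{BKM25}

\bibitem[BKM25]{BKM}
A.~Bayer, A.~Kuznetsov, and E.~Macr\`i.
\newblock Mukai models of Fano varieties.
\newblock arXiv:2501.16157, 2025.

\bibitem[Cat91]{Cat}
F.~Catanese.
\newblock Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations.
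\newblock {\em Invent. Math.}, 104:263--289, 1991.

\bibitem[DL26]{DL}
J.~Du and S.~Ling.
\newblock Algebraic surfaces of general type with $p_g=2q-3$.
\newblock arXiv:2612.04806, 2026.

\bibitem[FR81]{FR}
T.~Fujita and J.~Roberts.
\newblock Varieties with small secant varieties: the extremal case.
\newblock {\em Amer. J. Math.}, 103:953--976, 1981.

\bibitem[Ful98]{Ful}
W.~Fulton.
\newblock {\em Intersection Theory}.
\newblock Springer, second edition, 1998.

\bibitem[GKZ94]{GKZ}
I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky.
\newblock {\em Discriminants, Resultants, and Multidimensional Determinants}.
\newblock Birkh\"auser, 1994.

\bibitem[IP99]{IP}
V.~A. Iskovskikh and Yu.~G. Prokhorov.
\newblock {\em Fano Varieties}.
\newblock Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[KO73]{KO}
S.~Kobayashi and T.~Ochiai.
\newblock Characterizations of complex projective spaces and hyperquadrics.
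\newblock {\em J. Math. Kyoto Univ.}, 13:31--47, 1973.

\bibitem[Laz86]{Laz}
R.~Lazarsfeld.
\newblock Brill--Noether--Petri without degenerations.
\newblock {\em J. Differential Geom.}, 23:299--307, 1986.

\bibitem[MM81]{MM}
S.~Mori and S.~Mukai.
\newblock Classification of Fano $3$-folds with $B_2\ge2$.
\newblock {\em Manuscripta Math.}, 36:147--162, 1981. Erratum: 110:407, 2003.

\bibitem[Muk89]{Muk}
S.~Mukai.
\newblock Biregular classification of Fano $3$-folds and Fano manifolds of coindex $3$.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 86:3000--3002, 1989.

\bibitem[PR88]{PR}
K.~Paranjape and S.~Ramanan.
\newblock On the canonical ring of a curve.
\newblock In {\em Algebraic Geometry and Commutative Algebra, Vol.~II}, pages 503--516. Kinokuniya, 1988.

\bibitem[Zak93]{Zak}
F.~L. Zak.
\newblock {\em Tangents and Secants of Algebraic Varieties}.
\newblock Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

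\end{thebibliography}

\end{document}
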